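\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
}
{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{step}{Step}
\newtheorem*{fatcat}{Fat CAT Conjecture}
}
{\theoremstyle{remark}
\newtheorem*{question}{Question}
\newtheorem{remark}[definition]{Remark}
}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\subqed}{\quad$\diamond$}

\begin{document}

\title[The Fat CAT Conjecture]{Acute Complexes, Closed Geodesics and the
Fat CAT Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric graph that is $\CAT(1)$ remains so when its edges are lengthened.
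The Fat CAT Conjecture of Kim and Walsh asserts a two-dimensional analogue:
a $\CAT(1)$ complex of spherical triangles remains $\CAT(1)$ when the sides
and angles of its faces are slightly increased. We show that the conjecture
is false, even for triangulated spheres whose angles exceed $\pi/2$ by
arbitrarily little, and that it is true when all angles are acute. We then
turn to finite complexes of any dimension that are modelled on a single
spherical simplex. For these we show that the $\CAT(1)$ property survives
every increase of the dihedral angles, small or large, that keeps them at
most $\pi/2$.
\end{abstract}

\maketitle

\section{Introduction}

A polyhedral complex has nonpositive curvature when its links, which are
piecewise spherical complexes, are $\CAT(1)$. The lemmas of Gromov \cite{Gr}
and Moussong \cite{Mo} decide whether this happens if no edge of a link is
shorter than $\pi/2$. Much less is known for smaller simplices, and one would
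at least like to know that enlarging them does no harm. In their work on
acute triangulations of the sphere, S.-h.~Kim and G.~Walsh \cite{KW}
formulated this expectation as the Fat CAT Conjecture. We recall it in
Section~\ref{sec-fat}, where we also state our first two results: the
conjecture is false in general and true for acute complexes. These are proved
in Sections~\ref{sec-proof1} and~\ref{sec-proof2}.

In Section~\ref{sec-geodesics} we estimate how the length of a shortest
closed geodesic responds to a change of shapes. The use of such geodesics to
test the $\CAT(1)$ condition is standard, and is developed in \cite{CD} and
\cite{Bo}. Our estimate has an error of second order, and its first order
term is a sum of local contributions whose signs can be read off one simplex
at a time. In Section~\ref{sec-typed} we discuss complexes of arbitrary
dimension whose vertices have types, such as buildings and order complexes of
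graded posets. Our third result, proved in Section~\ref{sec-proof3}, is a
version of the conjecture for these complexes in which the change of shape
need not be small. The counterexample of Section~\ref{sec-proof1} can be read
immediately after Section~\ref{sec-fat}.

\section{Spherical complexes and fattening}\label{sec-fat}

All complexes in this paper are finite and simplicial. We follow \cite{BH}
for metric terminology, and we call a disconnected complex $\CAT(1)$ if its
components are.

Let $K$ be a complex with vertex set $V$. We regard $V$ as the standard basis
of $\rr^V$, so that a simplex $F\subseteq V$ spans a subspace $\rr^F$. A
\emph{form} on $K$ assigns a real number $h(u,v)=h(v,u)$ to each pair of
vertices, equal or not, that lie in a common simplex. It extends to a
symmetric bilinear form on every $\rr^F$. We put $\|h\|=\max|h(u,v)|$.

\begin{definition}
A \emph{Gram form} on $K$ is a form $g$ that is positive definite on $\rr^F$
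for every simplex $F$. It makes the set of rays in the nonnegative orthant of
$\rr^F$ into a spherical simplex. The union of these simplices, with its
length metric, is the \emph{spherical complex} $K(g)$.
\end{definition}

Every complex of nondegenerate spherical simplices arises in this way: take
$g(v,v)=1$ and let $g(u,v)$ be the cosine of the length of the edge $uv$. We
call this Gram form \emph{normalized}. The underlying set of $K(g)$ does not
depend on $g$.

For a spherical complex $X$, let $\sys X$ be the smaller of $2\pi$ and the
infimum of the lengths of the isometrically embedded circles in $X$. We will
use the following known facts.

\begin{itemize}
\item[(F1)] $X$ is locally $\CAT(1)$ if and only if the links of its vertices
are $\CAT(1)$ \cite[II.5.2]{BH}. A metric graph is $\CAT(1)$ if and only if
it has no cycle shorter than $2\pi$.
\item[(F2)] A geodesic of $X$ is a concatenation of finitely many arcs of
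great circles, each lying in a simplex \cite[Ch.~I.7]{BH}.
\item[(F3)] A $\CAT(1)$ space has no closed local geodesic shorter than
$2\pi$ \cite[II.1.4]{BH}.
\item[(F4)] Suppose $X$ is locally $\CAT(1)$. Then $X$ is $\CAT(1)$ if and
only if $\sys X=2\pi$. If $\sys X<2\pi$, then $X$ contains an isometrically
embedded circle of length $\sys X$, and this length is twice the injectivity
radius \cite[II.4.16]{BH}.
\item[(F5)] If $X$ is locally $\CAT(1)$, then geodesic triangles of perimeter
less than $\sys X$ satisfy the $\CAT(1)$ inequality.
\end{itemize}
For (F5), note that by (F4) any two points of such a triangle are joined by a
unique geodesic. By compactness this geodesic depends continuously on its
endpoints, so Alexandrov's patchwork argument \cite[II.4.9--II.4.11]{BH}
applies.

By a \emph{triangle complex} we mean a two-dimensional spherical complex that
is the union of its triangles, which we call \emph{faces}. It is \emph{acute}
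if every angle of every face is less than $\pi/2$.

\begin{definition}
Let $R$ and $R'$ be spherical triangles with a given correspondence between
their vertices. Then $R'$ is \emph{fatter} than $R$ if each side and each
angle of $R'$ is greater than its counterpart in $R$. The triangles are
\emph{$\varepsilon$-close} if corresponding sides and corresponding angles
differ by less than $\varepsilon$. For two triangle complexes with the same
underlying complex, we use the same terms if they apply to every face.
\end{definition}

The following is Conjecture 7.15 of \cite{KW}.

\begin{fatcat}
For every $\CAT(1)$ triangle complex $T$ there is an $\varepsilon>0$ such that
every triangle complex fatter than $T$ and $\varepsilon$-close to $T$ is
$\CAT(1)$.
\end{fatcat}

\begin{example}
Suppose $T$ is a sphere whose cone angles and closed geodesics all exceed
$2\pi$. By the theorem of Hodgson and Rivin \cite{HR}, such spheres are the
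polar duals of compact convex hyperbolic polyhedra. The conjecture is easy
here, because the strict inequalities survive any small perturbation. In
general, fattening preserves the local condition (F1), so the whole difficulty
lies with closed geodesics of length exactly $2\pi$. A triangulation of the
round sphere has a two-parameter family of these.
\end{example}

We can now state our first two results.

\begin{theorem}\label{thm-false}
For every $\eta>0$ there is a $\CAT(1)$ triangle complex $T$, homeomorphic to
$S^2$ and with all angles less than $\pi/2+\eta$, that has the following
property. For every $\varepsilon>0$, some triangle complex fatter than $T$ and
$\varepsilon$-close to $T$ is not $\CAT(1)$. In particular, the Fat CAT
Conjecture is false.
\end{theorem}

\begin{theorem}\label{thm-acute}
Let $T$ be an acute $\CAT(1)$ triangle complex. There is an $\varepsilon>0$
such that every triangle complex obtained from $T$ by increasing each angle by
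an amount in $[0,\varepsilon)$ is $\CAT(1)$. In particular, the Fat CAT
Conjecture holds for $T$.
\end{theorem}

Thus the bound $\pi/2$ in Theorem~\ref{thm-acute} cannot be raised. Both
conclusions about the conjecture stand if equalities are allowed in the
definition of ``fatter,'' or if only triangulations of $S^2$ are considered.

\section{Closed geodesics}\label{sec-geodesics}

A circle at distance $\mu$ from the equator of the round sphere fails to be
isometrically embedded by an amount of order $\mu$, while its length falls
short of $2\pi$ only by an amount of order $\mu^2$. Our first lemma shows that
this behavior is general.

\begin{lemma}\label{almostcircle}
Let $X$ be a locally $\CAT(1)$ spherical complex and let $0\le\mu\le1/8$.
Suppose a closed curve in $X$ has length $\ell>0$, and that any two points
cutting it into arcs of equal length are at distance at least
$(1-\mu)\ell/2$. Then
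\[
\sys X\le \ell+4\pi^2\mu^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\ell<\sys X$, so that $z=\ell/4$ lies in $(0,\pi/2)$. Let
$p,m,q,m'$ cut the curve, in this order, into four arcs of length $z$. Put
$D=d(p,q)\le 2z$ and let $w$ be the midpoint of a geodesic $[p,q]$. The
triangle $pqm$ has perimeter at most $\ell$, so (F5) applies to it. In a
comparison triangle on the unit sphere we have
$\bar p+\bar q=2\cos(D/2)\,\bar w$. Taking the inner product with $\bar m$
gives
\[
2\cos(D/2)\cos d(m,w)\ge\cos d(p,m)+\cos d(q,m)\ge 2\cos z .
\]
The same holds for $m'$. By hypothesis $D/2\ge(1-\mu)z$, and one of $d(m,w)$
and $d(m',w)$ is also at least $(1-\mu)z$. Hence
$\cos^2((1-\mu)z)\ge\cos z$.

Write $y=\cos z$ and $k=z\sin z$. Then $\cos((1-\mu)z)\le y+\mu k$. Also
$k\le\pi/2$, and $k\le2(1-y)$ because $\tan(z/2)\ge z/2$. From
$y\le(y+\mu k)^2$ we get
\[
y(1-y)\le k(2\mu y+\mu^2k)\le(1-y)(4\mu y+\pi\mu^2).
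\]
As $\mu\le1/8$, it follows that $y\le2\pi\mu^2$. Therefore
$\pi/2-z\le\pi y/2\le\pi^2\mu^2$, which says that
$2\pi\le\ell+4\pi^2\mu^2$.
\end{proof}

Now let $\gamma$ be a closed local geodesic of $K(g)$, parametrized by arc
length. We represent each of its points by a vector of $g$-norm $1$. By (F2)
we can cut $\gamma$ at finitely many \emph{break points} into arcs that lie in
simplices, and $\ddot\gamma=-\gamma$ on each arc.

Let $x=\gamma(t)$ be a break point and let $F$ be the smallest simplex
containing it. If $w\in\rr^{E}$ for a simplex $E\supseteq F$, write $w^\perp$
for $w$ minus its $g$-orthogonal projection to $\rr^F$. Put
$a=-\dot\gamma(t-)$ and $b=\dot\gamma(t+)$.

\begin{definition}
The pairs $(x,a^\perp)$ and $(x,b^\perp)$ are the \emph{normals} of $\gamma$
at $x$. They \emph{belong} to the arc that ends at $x$ and to the arc that
begins at $x$, respectively.
\end{definition}

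The coordinates of $a$ and $b$ outside $F$ are nonnegative. So if the normal
$(x,n)$ belongs to an arc in the simplex $E$, then
\begin{equation}\label{eq:normal}
n=\sum_{v\in E\setminus F}n_v\,v^\perp\qquad\mbox{with all }n_v\ge0 .
\end{equation}
For any form $h$ on $K$, define
\[
I_\gamma(h)=\oint\bigl(h(\dot\gamma,\dot\gamma)-h(\gamma,\gamma)\bigr)\,dt .
\]

\begin{lemma}\label{sumnormals}
For every form $h$ and every linear function $\psi$ on $\rr^V$,
\[
I_\gamma(h)=-\sum_{(x,n)}h(x,n)
\qquad\mbox{and}\qquad
\oint\psi(\gamma)\,dt=\sum_{(x,n)}\psi(n),
\]
where the sums run over all normals of $\gamma$.
\end{lemma}

\begin{proof}
At a break point $x$, take $w\in\rr^F$ with $g(w,x)=0$. Move $x$ inside $F$ in
the direction $w$, keeping fixed a nearby point on each of the two adjacent
arcs. The length of the resulting broken path has derivative
$-g(a,w)-g(b,w)$. This must vanish, since $\gamma$ is locally shortest and $w$
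can be replaced by $-w$. We also have $g(a,x)=g(b,x)=0$. Thus the projections
of $a$ and $b$ to $\rr^F$ cancel.

On each arc, $h(\dot\gamma,\dot\gamma)-h(\gamma,\gamma)$ is the derivative of
$h(\gamma,\dot\gamma)$, and $\psi(\gamma)$ is the derivative of
$-\psi(\dot\gamma)$. So $x$ contributes $-h(x,a)-h(x,b)$ to the first integral
and $\psi(a)+\psi(b)$ to the second. By the previous paragraph, we may replace
$a$ and $b$ here by $a^\perp$ and $b^\perp$.
\end{proof}

\begin{proposition}\label{compare}
Let $\mathcal G$ be a compact set of Gram forms on $K$. There are constants
$C,\delta_0>0$ with the following property. Let $g,g'\in\mathcal G$, put
$h=g-g'$, and suppose that $\|h\|\le\delta_0$ and that $K(g)$ is locally
$\CAT(1)$. If $\gamma$ is an isometrically embedded circle of length
$\ell\le2\pi$ in $K(g')$, then
\[
\sys K(g)\le\ell+\tfrac12I_\gamma(h)+C\|h\|^2 .
\]
Moreover $|I_\gamma(f)|\le C\|f\|$ for every form $f$.
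\end{proposition}

\begin{proof}
All implied constants depend only on $K$ and $\mathcal G$. A vector in some
$\rr^F$ of $g'$-norm $1$ has bounded coordinates, which gives the last
assertion.

Let $x(t)$ be a curve in a simplex with $g'(x,x)=g'(\dot x,\dot x)=1$, and
hence $g'(x,\dot x)=0$. Its speed in $K(g)$ is
\[
\frac{\sqrt{g(\dot x,\dot x)\,g(x,x)-g(x,\dot x)^2}}{g(x,x)}
=1+\tfrac12\bigl(h(\dot x,\dot x)-h(x,x)\bigr)+O(\|h\|^2).
\]
Consequently the identity map between $K(g')$ and $K(g)$ is
$\lambda$-bi-Lipschitz with $\lambda=1+O(\|h\|)$, and the length of $\gamma$
in $K(g)$ is
\[
\ell_0=\ell+\tfrac12I_\gamma(h)+O(\|h\|^2).
\]
Suppose two points cut $\gamma$ into arcs of $g$-length $\ell_0/2$. Both arcs
have $g'$-length at least $\lambda^{-1}\ell_0/2$. Since $\gamma$ is
isometrically embedded in $K(g')$, the two points are at least this far apart
there. So their distance in $K(g)$ is at least $\lambda^{-2}\ell_0/2$. For
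small $\delta_0$ we can apply Lemma~\ref{almostcircle} with
$\mu=1-\lambda^{-2}=O(\|h\|)$, and the result follows.
\end{proof}

\section{Typed complexes}\label{sec-typed}

Many complexes of higher dimension are built from copies of one simplex. For
these we can say more than Theorem~\ref{thm-acute} does.

\begin{definition}
Let $S$ be a finite set. A complex $K$ is \emph{typed over $S$} if it is
equipped with a map $\tau:V\to S$ that is injective on each simplex. Let
$\sigma$ be a spherical simplex whose vertices are indexed by $S$. We write
$K(\sigma)$ for the spherical complex in which each simplex $F$ is identified,
by means of $\tau$, with the face of $\sigma$ spanned by $\tau(F)$.
\end{definition}

For distinct $i,j\in S$, let $\theta_{ij}(\sigma)$ be the dihedral angle
between the facets of $\sigma$ opposite to the vertices $i$ and $j$. If
$|S|=2$, this is the length of $\sigma$.

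\begin{example}\label{knownshapes}
If all the angles $\theta_{ij}(\sigma)$ equal $\pi/2$, then $K(\sigma)$ is
$\CAT(1)$ exactly when $K$ is flag \cite{Gr}. A spherical building is
$\CAT(1)$ when $\sigma$ is the chamber of its Weyl group
\cite[Ch.~II.10]{BH}. When $\sigma$ is the chamber of type $A_3$ or $B_3$,
combinatorial conditions on $K$ that make $K(\sigma)$ a $\CAT(1)$ space are
given in \cite{Go}, following Charney, and in \cite{GH}. Each of these results
concerns one particular simplex.
\end{example}

\begin{example}\label{masses}
Let $P$ be a finite graded poset of rank $n\ge3$ with $\hat0$ and $\hat1$. The
order complex $K_P$ of $P\setminus\{\hat0,\hat1\}$ is typed by rank. Given
positive weights $m=(m_1,\ldots,m_n)$, let $\sigma_m$ be the spherical simplex
cut out by
\[
x_1\ge\cdots\ge x_n,\qquad \sum m_ix_i=0,\qquad \sum m_ix_i^2=1
\]
in the metric $\sum m_i\,dx_i^2$. Its facet opposite to the vertex $i$ is
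given by $x_i=x_{i+1}$. Taking inner products of the covectors
$dx_i-dx_{i+1}$, we find that $\theta_{ij}=\pi/2$ for $|i-j|\ge2$, and that
\begin{equation}\label{eq:masses}
\cos\theta_{i,i+1}
=\sqrt{\frac{m_im_{i+2}}{(m_i+m_{i+1})(m_{i+1}+m_{i+2})}} .
\end{equation}
For equal weights this angle is $\pi/3$, and $K_P(\sigma_m)$ is the
\emph{diagonal link} of the orthoscheme complex of Brady and McCammond
\cite{BM}. The diagonal link of a modular lattice is $\CAT(1)$, because its
orthoscheme complex is $\CAT(0)$ \cite[Thm.~7.2]{CCHO}.
\end{example}

Here is our third result.

\begin{theorem}\label{thm-typed}
Let $K$ be a complex typed over $S$, and let $\sigma$ and $\sigma'$ be
spherical simplices with
\[
\theta_{ij}(\sigma)\le\theta_{ij}(\sigma')\le\pi/2
\qquad\mbox{for all distinct }i,j\in S .
\]
If $K(\sigma)$ is $\CAT(1)$, then so is $K(\sigma')$.
\end{theorem}

For finite complexes, each sufficient condition in Example~\ref{knownshapes}
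therefore holds for all wider non-obtuse simplices. Next, if
$m_{i+1}^2\ge m_im_{i+2}$, then the inequality of arithmetic and geometric
means shows that \eqref{eq:masses} is at most $1/2$. This condition on the
weights was used by L.~Chen \cite{Ch} to bound the number of collisions of
point masses on a line. In our setting it has the following consequence.

\begin{corollary}
Suppose the diagonal link of $P$ is $\CAT(1)$, as it is when $P$ is a modular
lattice. Then $K_P(\sigma_m)$ is $\CAT(1)$ for every log-concave sequence $m$
of positive weights.
\end{corollary}

\section{Fattening can create a short geodesic}\label{sec-proof1}

In this section we prove Theorem~\ref{thm-false}. We first find a
parallelogram made of two triangles, one of whose diagonals gets shorter as
the triangles grow. We then make this diagonal part of a closed geodesic of
length $2\pi$ in a $\CAT(1)$ sphere.

Fix $0<\kappa<1$. For $0<s<\kappa/2$ put $y=\arcsin s$, and let $PAB$ be the
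spherical triangle with
\[
|PA|=y,\qquad |PB|=\pi/2,\qquad \cos\angle APB=-\kappa .
\]
Let $Q$ be the image of $P$ under the half-turn about the midpoint $M$ of
$AB$. The congruent triangles $PAB$ and $QBA$ form a parallelogram $\Pi_s$,
whose diagonal $PQ$ passes through $M$. Put
\[
d=|PQ|,\qquad \alpha=\angle APQ,\qquad \beta=\angle BPQ .
\]

\setcounter{step}{0}
\begin{step}\label{step:parallelogram}
As $s$ increases, no side or angle of $PAB$ decreases, $d$ strictly decreases,
and $\beta$ strictly increases.
\end{step}

Write $\kappa'=\sqrt{1-\kappa^2}$ and take $P=(0,0,1)$, $B=(1,0,0)$ and
$A=(-\kappa s,\kappa's,\cos y)$. Then
\[
\cos|AB|=-\kappa s,\qquad
\tan\angle PBA=\kappa'\tan y,\qquad
\cot\angle PAB=\frac{\kappa}{\kappa'}\cos y .
\]
This proves the first assertion, and shows that the angles at $A$ and $B$ are
acute. Since $M$ is proportional to $A+B$, we have
$\cos|PM|=\cos y/\sqrt{2-2\kappa s}$. Hence $u=\cos d=2\cos^2|PM|-1$ satisfies
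\[
u=\frac{s(\kappa-s)}{1-\kappa s},\qquad
\frac{du}{ds}=\frac{\kappa-2s+\kappa s^2}{(1-\kappa s)^2}.
\]
In the second fraction the numerator is positive, and the denominator exceeds
it by $(1-\kappa)(1+2s-\kappa s^2)>0$. So $0<du/ds<1$ and $0<u<s$. In
particular $d$ strictly decreases.

The triangle $BPQ$ has $|BQ|=y$ and $|PB|=\pi/2$, so the law of cosines gives
$\cos y=\sin d\cos\beta$. Thus $\cos\beta=\sqrt{(1-s^2)/(1-u^2)}$, and
\[
\frac{d}{ds}\log\cos\beta=-\frac{s}{1-s^2}+\frac{u}{1-u^2}\,\frac{du}{ds}<0 .
\]
So $\beta$ strictly increases.
\subqed

\medskip
We now construct $T$. Let $y_0,d_0,\alpha_0,\beta_0$ be the values at
$s_0=\kappa/4$. Let $D$ be the spherical suspension of the interval
$[0,\alpha_0+\pi]$, that is, a lune of angle $\alpha_0+\pi$. Call its poles
$P$ and $P^*$. We use coordinates $(\rho,\varphi)$ on $D$, where $\rho$ is the
distance from $P$ and $\varphi\in[0,\alpha_0+\pi]$. Mark the points
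\begin{gather*}
Q=(d_0,0),\qquad Q^*=(\pi-d_0,\alpha_0+\pi),\\
A=(y_0,\alpha_0),\qquad R=(\pi/2,\alpha_0),\qquad
N=(\pi/2,\alpha_0+\pi/2).
\end{gather*}
The meridians through $R$ and $N$ cut $D$ into three lunes of angle less than
$\pi$. We divide these, respectively, into the triangles
\[
PAQ,\ QAR,\ QRP^*;\qquad PAN,\ ARN,\ RNP^*;\qquad PNQ^*,\ NQ^*P^* .
\]
The boundary of $D$ passes through $P,Q,P^*,Q^*$ in this order, and its four
edges have lengths $d_0,\pi-d_0,d_0,\pi-d_0$.

Let $D'$ be a second copy of $D$, in which the points $P,Q,P^*,Q^*,A,R,N$ are
renamed $Q,P,Q^*,P^*,B,R',N'$. Glue $D$ to $D'$ by the isometry of their
boundaries that matches equal names. The triangles $PAQ$ and $QBP$ then form a
copy of $\Pi_{s_0}$. Replace its diagonal $PQ$ by the diagonal $AB$, which
changes the triangulation but not the metric. The result is a triangulated
sphere $T$ with $10$ vertices, $24$ edges and $16$ faces.

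\begin{step}
$T$ is $\CAT(1)$. If $\kappa$ is small enough, all its angles are less than
$\pi/2+\eta$.
\end{step}

An interval is $\CAT(1)$, and hence so is its spherical suspension $D$
\cite[II.3.15]{BH}. The endpoints of the interval are more than $\pi$ apart.
So the boundary of $D$ is an isometrically embedded circle of length $2\pi$,
and is $\pi$-convex in $D$. By Reshetnyak's theorem \cite[II.11.1]{BH}, two
$\CAT(1)$ spaces glued along complete $\pi$-convex subspaces form a $\CAT(1)$
space. This proves the first claim.

The faces $PAN$ and $QBN'$ have angles $\pi/2,\pi/2,y_0$. The largest angle of
$PAB$ and of $QBA$ is $\arccos(-\kappa)$. As $\kappa\to0$, we have
$y_0,\beta_0\to0$ and $d_0,\alpha_0\to\pi/2$. The coordinates above then show
that each of the other twelve faces converges to a triangle with three right
angles.
\subqed

\medskip
For $s_0<s<\kappa/2$, form $T_s$ from $T$ as follows. Replace $\Pi_{s_0}$ by
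$\Pi_s$, and replace $PAN$ and $QBN'$ by triangles with $|PA|=|QB|=y$ whose
other sides still have length $\pi/2$. Only the edges $PA$, $QB$ and $AB$
change in length, and they lie in no other faces. So $T_s$ is a triangle
complex. The new face $PAN$ has angles $\pi/2,\pi/2,y$. Together with
Step~\ref{step:parallelogram}, this shows that no side or angle of $T_s$ is
smaller than in $T$.

Let $\gamma$ be the closed curve in $T_s$ that consists of the diagonal $PQ$ of
$\Pi_s$ and the edges $QP^*$, $P^*Q^*$ and $Q^*P$.

\begin{step}\label{step:short}
The curve $\gamma$ is shorter than $2\pi$. The angles on its two sides exceed
$\pi$ at $P$ and $Q$, and are at least $\pi$ at $P^*$ and $Q^*$.
\end{step}

The length is $2\pi-d_0+d$, and $d<d_0$. At $P$, the angle on the side of $D$
is $\alpha+\pi/2+\pi/2$. The angle on the side of $D'$ was $\pi$ in $T$, and
only its part $\angle BPQ$ has changed. So it is now
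$\pi+\beta-\beta_0>\pi$. The situation at $Q$ is symmetric. No face at $P^*$
or $Q^*$ has changed, so the two angles at each of these points are still
$\alpha_0+\pi$ and $\pi$.
\subqed

\begin{step}
Let $T'$ be obtained from $T_s$ by multiplying all edge lengths by a number
$\lambda>1$ sufficiently close to $1$. Then $T'$ is fatter than $T$ and is not
$\CAT(1)$.
\end{step}

We first check that scaling strictly increases every angle. Write the sides of
a face as $p_2+p_3$, $p_1+p_3$ and $p_1+p_2$, where $p_i>0$ and
$p=p_1+p_2+p_3<\pi$. The angle $\omega$ opposite to the first side satisfies
\[
\tan^2\frac\omega2=\frac{\sin p_2\sin p_3}{\sin p\,\sin p_1}.
\]
Under scaling, the derivative of $\log\tan^2(\omega/2)$ with respect to
$\log\lambda$ is
\[
f(p)+f(p_1)-f(p_2)-f(p_3),\qquad\mbox{where } f(x)=1-x\cot x .
\]
On $(0,\pi)$ the function $f$ is a sum of positive multiples of
$x^2,x^4,\ldots$, so it is positive and superadditive. The derivative is
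therefore positive, and $T'$ is fatter than $T$.

In $T'$ the faces $PAB$ and $QBA$ still form a parallelogram, so we can define
$\gamma$ as before. By Step~\ref{step:short} and continuity, $\gamma$ is
shorter than $2\pi$ and its angles at $P$ and $Q$ exceed $\pi$. Its angles at
$P^*$ and $Q^*$ are sums of angles of faces, so they have increased. Hence
$\gamma$ is a closed local geodesic, and $T'$ is not $\CAT(1)$ by (F3).
\subqed

\medskip
Taking $s$ close to $s_0$, and then $\lambda$ close to $1$, makes $T'$
$\varepsilon$-close to $T$. This proves Theorem~\ref{thm-false}.
\qed

\section{Acute complexes can be fattened}\label{sec-proof2}

In this section we prove Theorem~\ref{thm-acute}. We will show that for acute
complexes the first order term in Proposition~\ref{compare} is negative, with
a margin that absorbs the error term.

Let $K$ be the complex underlying $T$. Choose $\varepsilon_0>0$ so that every
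angle of $T$ is less than $\pi/2-\varepsilon_0$. Let $\mathcal G$ be the set of
normalized Gram forms on $K$ in which each angle exceeds the corresponding
angle of $T$ by an amount in $[0,\varepsilon_0]$. Any three acute angles with
sum greater than $\pi$ determine a spherical triangle, which depends smoothly
on them. So $\mathcal G$ is compact. All constants below depend only on $K$
and $\mathcal G$.

Call two faces \emph{equivalent} if they are joined by a sequence of faces in
which consecutive members share an edge. Each edge belongs to faces of just
one class. We may therefore carry out a change of shapes one class at a time
without leaving $\mathcal G$. So it suffices to prove the following for all
sufficiently small $\varepsilon$.

\begin{quote}
Let $g,g'\in\mathcal G$ agree on all faces outside one class $Y$, and suppose
each angle of $K(g')$ exceeds that of $K(g)$ by an amount in
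$[0,\varepsilon)$. If $K(g)$ is $\CAT(1)$, then so is $K(g')$.
\end{quote}

Put $h=g-g'$, which we may assume is not zero. Note that $h(v,v)=0$ for every
vertex $v$. In this section, projections and the norm $|\cdot|$ refer to $g'$.

\setcounter{step}{0}
\begin{step}\label{step:oneface}
There is a constant $c\in(0,1)$ such that the following holds for small
$\varepsilon$. Let $E$ be a face, and let $\Delta$ be the sum of the increases
of its three angles. Then $c\Delta\le h(u,v)\le\Delta/c$ for every edge $uv$ of
$E$. Moreover, for $F\subsetneq E$, $u\in F$ and $v\in E\setminus F$,
\[
h(u,v^\perp)\ge c\Delta ,
\]
where $v^\perp$ is taken with respect to $F$.
\end{step}

Let $E$ have vertices $v_1,v_2,v_3$. In $K(g')$, let $A_i$ be its angle at
$v_i$ and let $a_i$ be the opposite side. Let $\delta A_i\ge0$ and
$\delta a_i$ be the amounts by which these exceed their values in $K(g)$. We
have
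\[
\cos a_1=\frac{\cos A_1}{\sin A_2\sin A_3}+\cot A_2\cot A_3
\]
and the two similar formulas. As the angles are acute, all nine derivatives
$\partial a_i/\partial A_j$ are positive. By compactness, each $\delta a_i$
lies between two positive constant multiples of $\Delta$. The same is then
true of $\cos(a_i-\delta a_i)-\cos a_i$, which is the value of $h$ on the
corresponding edge.

If $F=\{u\}$, then $h(u,v^\perp)=h(u,v)$ because $h(u,u)=0$. Otherwise we may
take $F=\{v_1,v_2\}$, $u=v_1$ and $v=v_3$. The projection of $v_3$ to $\rr^F$
is
\[
(\cos a_2)\,v_1+\sin a_2\cos A_1\,\frac{v_2-(\cos a_3)v_1}{\sin a_3}.
\]
It follows that
\begin{align*}
h(v_1,v_3^\perp)&=h(v_1,v_3)-\frac{\sin a_2\cos A_1}{\sin a_3}\,h(v_1,v_2)\\
&=\sin a_2\,(\delta a_2-\cos A_1\,\delta a_3)+O(\Delta^2).
\end{align*}
Differentiating the law of cosines for $a_2$ gives the classical relation
\[
\delta a_2-\cos A_1\,\delta a_3
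=\cos A_3\,\delta a_1+\sin a_1\sin A_3\,\delta A_2+O(\Delta^2).
\]
Since $A_3$ is acute, the first term on the right is at least a positive
constant times $\Delta$. The second is nonnegative. As $\Delta<3\varepsilon$,
the error terms are absorbed when $\varepsilon$ is small.
\subqed

\medskip
The vertex links of $K(g')$ come from those of $K(g)$ by lengthening edges. So
$K(g')$ is locally $\CAT(1)$ by (F1). Suppose it is not $\CAT(1)$. By (F4) it
contains an isometrically embedded circle $\gamma$ of length $\ell<2\pi$. Each
arc of $\gamma$ lies in a face, and the class of that face is determined by
the arc. Let $\mathcal N$ be the collection of normals that belong to arcs in
$Y$.

\begin{step}\label{step:eachnormal}
There is a constant $c_1>0$ such that $h(x,n)\ge c_1\|h\|\,|n|$ for all
$(x,n)\in\mathcal N$. For every other normal, $h(x,n)=0$.
\end{step}

The second assertion holds because $h$ vanishes on faces outside $Y$. By
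Step~\ref{step:oneface}, the values of $\Delta$ for two faces with a common
edge differ by a factor of at most $c^{-2}$, and some face of $Y$ has
$\Delta\ge c\|h\|$. So there is a constant $c_1>0$ such that every face of $Y$
has $c\Delta\ge c_1\|h\|$.

Write $x=\sum x_uu$ and expand $n$ as in \eqref{eq:normal}. All the
coefficients are nonnegative, so Step~\ref{step:oneface} gives
\[
h(x,n)=\sum_{u,v}x_un_v\,h(u,v^\perp)
\ge c_1\|h\|\Bigl(\sum x_u\Bigr)\Bigl(\sum n_v\Bigr).
\]
Since $|x|=|u|=1$ and $|v^\perp|\le1$, we have $\sum x_u\ge1$ and
$\sum n_v\ge|n|$.
\subqed

\begin{step}\label{step:mass}
There is a constant $c_2>0$ such that
$\sum_{(x,n)\in\mathcal N}|n|\ge c_2\ell$.
\end{step}

First suppose no arc of $\gamma$ lies in $Y$. The two metrics then agree near
every point of $\gamma$ that is not a vertex. At a vertex, each component of
the link comes from a single class of faces. So the distance in the link
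between the two directions of $\gamma$ is also the same for $g$ and $g'$. Thus
$\gamma$ is a closed local geodesic of length $\ell$ in $K(g)$, contrary to
(F3).

Next suppose that some arcs lie in $Y$ and some do not. Then arcs of the two
kinds meet at a break point $x$, which must be a vertex. The velocities at $x$
are orthogonal to $x$, so both normals there have $|n|=1>\ell/(2\pi)$. One of
them is in $\mathcal N$.

Finally, suppose all arcs lie in $Y$. Let $\psi$ be the sum of the
coordinates. As we saw in Step~\ref{step:eachnormal}, $\psi\ge1$ along
$\gamma$. By compactness, $\psi(n)\le C_1|n|$ for a constant $C_1$. Now
Lemma~\ref{sumnormals} gives
\[
\ell\le\oint\psi(\gamma)\,dt=\sum_{(x,n)\in\mathcal N}\psi(n)
\le C_1\sum_{(x,n)\in\mathcal N}|n| ,
\]
as required.
\subqed

\medskip
By Lemma~\ref{sumnormals} and Steps~\ref{step:eachnormal}
and~\ref{step:mass}, we have $\frac12I_\gamma(h)\le-c_3\|h\|\ell$, where
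$c_3=c_1c_2/2$. Also $\|h\|\le3\varepsilon/c$. For small $\varepsilon$,
Proposition~\ref{compare} therefore yields
\[
2\pi=\sys K(g)\le\ell\,(1-c_3\|h\|)+C\|h\|^2
\le2\pi-2\pi c_3\|h\|+C\|h\|^2<2\pi .
\]
This contradiction proves Theorem~\ref{thm-acute}.
\qed

\section{Widening a non-obtuse simplex}\label{sec-proof3}

In this section we prove Theorem~\ref{thm-typed}. Right angles are now
allowed, so the first order term may vanish. On the other hand, we can join
$\sigma$ to $\sigma'$ by a path of simplices along which no dihedral angle
decreases. Cutting this path into short pieces will dispose of the error term.

We use induction on $|S|$. If $|S|\le1$, then $K$ is discrete and there is
nothing to prove.

Let $A_0$ and $A_1$ be the Gram matrices of the inward unit normals to the
facets of $\sigma$ and $\sigma'$. They have diagonal entries $1$ and
off-diagonal entries $-\cos\theta_{ij}$. For $0\le t\le1$, put
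\[
A_t=(1-t)A_0+tA_1,\qquad G_t=A_t^{-1},\qquad B=A_1-A_0 .
\]
All entries of $B$ are nonnegative. The matrix $A_t$ is positive definite with
unit diagonal, so it is the Gram matrix of the normals of a simplex
$\sigma_t$. The dihedral angles of $\sigma_t$ lie between those of $\sigma$
and $\sigma'$. Its vertices are the rays spanned by the basis dual to the
normals, and that basis has Gram matrix $G_t$. So $K(\sigma_t)=K(g_t)$, where
$g_t(u,v)=(G_t)_{\tau(u)\tau(v)}$.

\setcounter{step}{0}
\begin{step}\label{step:local}
Each $K(\sigma_t)$ is locally $\CAT(1)$.
\end{step}

The link of a vertex of type $i$ is typed over $S\setminus\{i\}$. It is
modelled on the link of the vertex $i$ in $\sigma_t$, whose dihedral angles
are the $\theta_{jk}(\sigma_t)$ with $j,k\ne i$. For $t=0$ it is $\CAT(1)$ by
(F1). By induction it is $\CAT(1)$ for all $t$, and we apply (F1) again.
\subqed

\begin{step}\label{step:inverse}
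The inverse of every principal submatrix of $A_t$ has nonnegative entries.
\end{step}

This is a standard property of such matrices. The submatrix has the form
$I-Z$, where $Z$ is symmetric, has nonnegative entries, and has all its
eigenvalues less than $1$. By the Perron--Frobenius theorem, the spectral
radius of $Z$ is less than $1$. So the inverse is $\sum_{k\ge0}Z^k$.
\subqed

\begin{step}\label{step:sign}
Let $f_t$ be the form on $K$ given by
$f_t(u,v)=(G_tBG_t)_{\tau(u)\tau(v)}$. Then $I_\gamma(f_t)\le0$ for every
closed local geodesic $\gamma$ of $K(\sigma_t)$.
\end{step}

By Lemma~\ref{sumnormals} and \eqref{eq:normal}, it is enough to show that
$f_t(x,v^\perp)\ge0$ whenever $x\in\rr^F$ has nonnegative coordinates,
$v\notin F$, and $F\cup\{v\}$ is a simplex. Use $\tau$ to regard $x$ and
$v^\perp$ as vectors in $\rr^S$, and put $p=G_tx$ and $q=G_tv^\perp$. Then
\[
f_t(x,v^\perp)=p^{\mathsf T}Bq .
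\]
By Step~\ref{step:inverse}, $p$ has nonnegative entries.

Let $J=S\setminus\tau(F)$. Since $v^\perp$ is $g_t$-orthogonal to $\rr^F$, the
entries of $q$ outside $J$ vanish. The rows of the equation $A_tq=v^\perp$
indexed by $J$ therefore read $(A_t)_{JJ}\,q_J=e_{\tau(v)}$, where
$e_{\tau(v)}$ is a standard basis vector. By Step~\ref{step:inverse} again,
$q$ has nonnegative entries. Hence $p^{\mathsf T}Bq\ge0$.
\subqed

\begin{step}\label{step:increment}
Put $s(t)=\sys K(\sigma_t)$. There is a constant $C'$ such that
\[
s(t-\delta)\le s(t)+C'\delta^2
\]
for all sufficiently small $\delta>0$ and all $t\in[\delta,1]$.
\end{step}

This is clear if $s(t)=2\pi$. Otherwise Step~\ref{step:local} and (F4) provide
an isometrically embedded circle $\gamma$ of length $s(t)$ in $K(\sigma_t)$.
The derivative of $G_t$ is $-G_tBG_t$, so
\[
h=g_{t-\delta}-g_t=\delta f_t+O(\delta^2)
\]
uniformly in $t$. Apply Proposition~\ref{compare} to the compact set
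$\{g_t:0\le t\le1\}$, with $g=g_{t-\delta}$ and $g'=g_t$. Both of its
assertions together give
\[
s(t-\delta)\le s(t)+\tfrac12\delta\,I_\gamma(f_t)+O(\delta^2),
\]
and the middle term is at most $0$ by Step~\ref{step:sign}.
\subqed

\medskip
Using Step~\ref{step:increment} $k$ times with $\delta=1/k$, we obtain
$2\pi=s(0)\le s(1)+C'/k$ for all large $k$. Hence $s(1)=2\pi$. By
Step~\ref{step:local} and (F4), $K(\sigma')$ is $\CAT(1)$. This proves
Theorem~\ref{thm-typed}.
\qed

\begin{remark}
The bound $\pi/2$ in Theorem~\ref{thm-typed} is also best possible. Let $K$ be
the boundary of the octahedron, with opposite vertices given the same type. If
$\sigma$ has three right angles, then $K(\sigma)$ is the round sphere. Let
$\sigma'$ have angles $\theta,\theta,\pi/2$, where $\theta$ is slightly greater
than $\pi/2$. The side opposite to the right angle has cosine
$\cot^2\theta>0$. Its four copies in $K(\sigma')$ form a closed curve shorter
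than $2\pi$, with angle $2\theta>\pi$ on both sides at each vertex. So
$K(\sigma')$ is not $\CAT(1)$. This example has no bearing on the Fat CAT
Conjecture, since one side has become shorter.
\end{remark}

Theorems~\ref{thm-false} and~\ref{thm-acute} locate the threshold for the
conjecture at $\pi/2$, but they do not decide what happens at the threshold
itself. When a face has a right angle, we lose the margin obtained in
Step~\ref{step:oneface} of Section~\ref{sec-proof2}. When the faces have
different shapes, we have no substitute for the path $\sigma_t$. This leaves
the following question.

\begin{question}
Does the conclusion of the Fat CAT Conjecture hold for every $\CAT(1)$
triangle complex whose largest angle is exactly $\pi/2$?
\end{question}

\end{document}
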